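\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\interior}{int}

\title[Uniqueness of bridge position in the $5$-sphere]{Uniqueness of bridge position for $3$-manifolds in the $5$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

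\begin{document}

\begin{abstract}
Aranda, Blackwell, Kim, Naylor, and Pongtanapaisan showed that a closed $3$-manifold in the $5$-sphere can be put in bridge position, and can therefore be described by four trivial tangles. We prove that this description is unique up to perturbation, as they conjectured. The proof compares two diagrams by perturbing both into satellites of a single, highly perturbed diagram of the unknot.
\end{abstract}
\maketitle

\section{Introduction}

A diagrammatic theory of knotted objects rests on two theorems. The first says that every object has a diagram. The second lists moves relating any two diagrams of the same object, and it is what allows invariants to be defined from diagrams. For surfaces in $S^4$, Meier and Zupan proved both theorems for \emph{bridge trisections} \cite{MZ17}. They extended existence to surfaces in other $4$-manifolds \cite{MZ18}, where uniqueness is due to Hughes, Kim, and Miller \cite{HKM20}. Aranda and Engelhardt found a complete set of moves for surfaces in $S^4$ decomposed into more than three sectors \cite{AE24}.

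One dimension higher, Aranda, Blackwell, Kim, Naylor, and Pongtanapaisan used the multisections of \cite{BCGM23} to define \emph{bridge quadrisections} of $3$-manifolds in $S^5$, and proved that they always exist \cite[Theorem 4.17]{ABKNP}. Such a decomposition is determined by its \emph{spine}, a tuple of four trivial tangles. Courte, Moussard, Ren, and Zhou have since proved existence in full generality, for submanifolds of codimension at least two in multisected manifolds of any dimension \cite[Theorem 1.2]{CMRZ26}. Both papers raise the problem of uniqueness, which to our knowledge has been open in every ambient dimension greater than four. We solve it for $3$-manifolds in $S^5$.

\begin{mainthm}
Let $\Tcal$ and $\Tcal'$ be spines of bridge quadrisections of isotopic closed $3$-manifolds in $S^5$. Then $\Tcal$ can be turned into $\Tcal'$ by finitely many interior Reidemeister moves, mutual braid moves, $3$-manifold perturbations, and inverses of these. Every intermediate tuple is again the spine of a bridge quadrisection.
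\end{mainthm}

This proves \cite[Conjecture 7.10]{ABKNP}, with the moves proposed there. The $3$-manifolds need not be connected or orientable. Combined with the results of \cite{ABKNP}, the theorem identifies isotopy classes of $3$-manifolds in $S^5$ with diagrams modulo moves (Corollary~\ref{cor:bijection}).

The four-dimensional proofs go through a calculus of banded unlinks, and \cite{ABKNP} suggests an analogous route through Heegaard complexes. Our argument uses no handle decompositions. A $3$-manifold in $\R^3\times\R^2$ that projects simplicially to a four-colored triangulation of $\R^3$ determines a tangle over the dual graph. If this graph is the spine of a bridge quadrisection, the tangle gives a satellite diagram. We show that one sufficiently fine triangulation serves for a whole isotopy, and that each elementary step of the isotopy changes the satellite by at most one perturbation or its inverse. Two further ideas connect these satellites to the given diagrams. The first is an operation called \emph{folding}, which is a composite of perturbations and which subdivides the triangulation. The second is to allow mild singularities, so that an arbitrary diagram has a model lying over a single tetrahedron.

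The combinatorial side of the argument is modeled on the theory of colored triangulations. In particular, if one forgets the embedding, our basic move is the dipole move of Ferri and Gagliardi \cite{FG82}; see also \cite{IKN17}.

\subsection*{Organization}
Section~\ref{sec:diagrams} recalls the moves and gives a way to recognize perturbations. Section~\ref{sec:folds} develops folds and satellites. Section~\ref{sec:pinched} introduces the singular models and breaks an isotopy into elementary steps. Theorem~\ref{thm:main} is proved in Section~\ref{sec:uniqueness}, and Section~\ref{sec:future} contains two questions.

\section{Diagrams of $3$-manifolds in $5$-space}\label{sec:diagrams}

Our results concern smooth embeddings, but the proofs are piecewise linear, and we use \cite{RS72} for the basic facts of PL topology. We pass from smooth to PL objects by Whitehead triangulation. We pass back only for tangles and for surfaces in $S^4$, where the smooth and locally flat PL theories agree. We omit mirror images from the notation when gluing tangles.

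\subsection{Quadrisection diagrams}
Let $S^5=W_1\cup\dots\cup W_4$ be the genus-zero quadrisection. The $W_i$ are $5$-balls, the $X_{ij}=W_i\cap W_j$ are $4$-balls, and the $B_\ell=\bigcap_{i\ne\ell}W_i$ are $3$-balls with a common boundary $\Sigma$, which we orient. A closed $3$-manifold $Y\subset S^5$ is \emph{bridge quadrisected} if it meets each of these balls in a trivial, that is, boundary parallel, system of disks of codimension two. Its spine is the tuple of tangles $T_\ell=Y\cap B_\ell$.

\begin{definition}
Let $\Tcal=(T_1,\dots,T_4)$ be a tuple of tangles $T_\ell\subset B_\ell$ with the same endpoints, called \emph{bridge points}. For $I\subset\{1,2,3,4\}$ with $|I|=1$, $2$, or $3$, call $\Tcal_I=(T_i)_{i\in I}$ \emph{trivial} if it is, respectively, a trivial tangle, a bridge splitting of an unlink, or a triplane diagram of an unlink of $2$-spheres. We call $\Tcal$ a \emph{quadrisection diagram} if every such $\Tcal_I$ is trivial.
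\end{definition}

The surface of a triplane diagram is well defined because a trivial $2$-disk system is determined by its boundary \cite{Liv82}. By \cite[Lemma 2.6]{ABKNP}, quadrisection diagrams are exactly the spines of bridge quadrisections, and each determines its $3$-manifold up to isotopy.

An \emph{isotopy} of tuples is an ambient isotopy of $B_1\cup\dots\cup B_4$ preserving each ball. In terms of planar projections, isotopies are generated by interior Reidemeister moves and mutual braid moves \cite{MZ17,AE24}. A \emph{shadow} of a strand of $T_\ell$ is an arc in $\Sigma$ to which the strand is parallel. We will use the following form of Otal's theorem.

\begin{theorem}[{\cite{Ota82}, \cite[Proposition 2.3]{MZ17}}]\label{thm:otal}
A bridge splitting of an unlink has systems of shadows whose union is a collection of simple closed curves bounding disjoint disks in the bridge sphere.
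\end{theorem}

\subsection{Perturbations and dipole moves}
Let $a\subset\Sigma$ be an arc missing the bridge points of $\Tcal$, with endpoints $p$ and $q$, and let $I\subset\{1,2,3,4\}$ with $1\le|I|\le3$. For each $\ell$, let $R_\ell\subset B_\ell$ be a disk meeting $\Sigma$ in the boundary arc $a$. Suppose that $R_\ell\cap T_\ell$ is an arc in $\partial R_\ell$ for $\ell\in I$, and is empty for $\ell\notin I$. Replace $R_\ell\cap T_\ell$ by the rest of $\partial R_\ell\setminus\interior a$. We say that the resulting tuple $\Tcal'$ is obtained by an \emph{$I$-band surgery}. In the terminology of \cite{AE24,ABKNP}, the modification has type $1$ for $\ell\in I$ and type $0$ otherwise.

A pair $i\neq j$ in $I$ satisfies the \emph{sphere condition} if some $2$-sphere in $B_i\cup B_j$ meets $\Sigma$ in a single circle, contains the band $R_i\cup R_j$, and meets $T_i\cup T_j$ in exactly one entire component. A \emph{$3$-manifold perturbation} is a band surgery in which every pair in $I$ satisfies this condition \cite[Lemma 7.9]{ABKNP}. The band surgeries that we construct will come with different information.

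\begin{definition}
An $I$-band surgery is \emph{separating} if $p$ and $q$ lie in different components of the graph $\bigcup_{i\in I}T_i'$. A \emph{dipole move} is a separating band surgery for which both $\Tcal$ and $\Tcal'$ are quadrisection diagrams. We write $\sim$ for the equivalence relation on quadrisection diagrams generated by isotopies and dipole moves.
\end{definition}

To compare the two notions we need three results from dimension three. A graph in $S^3$ is \emph{planar} if it lies on an embedded $2$-sphere.
\begin{enumerate}
\item[(a)] If a coherent band surgery on an oriented link increases the maximal Euler characteristic of a Seifert surface, then the band lies in a Seifert surface of maximal Euler characteristic for the original link \cite[Theorem 1.6]{HS00}.
\item[(b)] An abstractly planar graph in $S^3$ is planar if the complement of every subgraph has free fundamental group \cite{ST91}.
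\item[(c)] Suppose that a sphere $\Sigma$ cuts a planar graph into two forests, each lying on a properly embedded disk in its ball. Then the graph lies on a sphere meeting $\Sigma$ in a single circle \cite[Theorem 1.1]{Oza12}.
\end{enumerate}

\begin{lemma}\label{lem:sphere}
Suppose that $\Tcal'$ is obtained from $\Tcal$ by a separating $I$-band surgery. If $i\ne j$ lie in $I$, and $(T_i,T_j)$ and $(T_i',T_j')$ are both trivial, then the pair $i,j$ satisfies the sphere condition. In particular, every dipole move is a $3$-manifold perturbation.
\end{lemma}

\begin{proof}
Let $K=T_i\cup T_j$ and $K'=T_i'\cup T_j'$, and let $r$ be the core of the band $\rho=R_i\cup R_j$. Since $p$ and $q$ lie on different components of $K'$, the band is coherent and $K'$ has one more component than $K$. By (a), $\rho$ lies in a system of disjoint disks spanning $K$. Hence $K\cup r$ is planar.

The forest $G=T_i\cup(r\cap B_i)$ consists of arcs and one tripod. The set $T_i\cup R_i$ collapses both to $G$ and to $T_i'\cup a$, so $G$ and $T_i'$ have homeomorphic exteriors in $B_i$. Likewise, the exterior of any subforest of $G$ is homeomorphic to that of a subtangle of $T_i$ or of $T_i'$, and so is a handlebody. Cone the endpoints of $G$ to the center of a complementary ball and apply (b). It follows that $G$ lies on a properly embedded disk in $B_i$. The same holds in $B_j$, so (c) gives a sphere $S\supset K\cup r$ meeting $\Sigma$ in one circle.

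The framings of $r$ given by $S$ and by $\rho$ agree, since both surgeries split a component of $K$ into two components with linking number zero. Rotating $S$ about $r$ by an isotopy that preserves $\Sigma$, we may therefore assume that $\rho\subset S$. Finally, push $S$ slightly off the components of $K$ that miss $\rho$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Suppose that $\Tcal'$ is obtained from a quadrisection diagram $\Tcal$ by a separating $I$-band surgery. If $\Tcal'_I$ is trivial, then the surgery is a dipole move.
\end{lemma}

\begin{proof}
We check that $\Tcal'_H$ is trivial for $1\le|H|\le3$. For $H\subset I$ this is part of the hypothesis. If $H\cap I=\emptyset$, the surgery adds a distant one-bridge summand to $\Tcal_H$. If $|H|=2$ and $|H\cap I|=1$, the link changes by an isotopy. There remains the case in which $|H|=3$ and $|H\cap I|$ is $1$ or $2$. By \cite[Lemma 5.1]{AE24} (see also \cite[Lemma 3.1]{ABKNP}), the surface is unchanged by a band surgery that has type $1$ in just one tangle, or in just two tangles satisfying the sphere condition. Lemma~\ref{lem:sphere} supplies this condition.
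\end{proof}

\section{A calculus of folds and satellites}\label{sec:folds}

In this section we construct a composite of dipole moves whose effect on a satellite diagram is to subdivide the companion.

\subsection{Folds}
Let $\Tcal$ be a quadrisection diagram. Let $A=E\times[-1,1]\subset B_3\cup B_4$ be a bicollar of a disk $E\subset\Sigma$, with $\partial A$ disjoint from $T_3\cup T_4$, and put $\Lambda=A\cap(T_3\cup T_4)$. Give $E$ coordinates $(u,v)\in[-2,2]^2$ in which $\Lambda$ lies over the open square $(-1,1)^2$. Choose also a bicollar $A'=E\times[-2,2]\subset B_1\cup B_2$ in which $T_1\cup T_2$ is vertical. Call its last coordinate $y$, with $y\le0$ in $B_1$.

For $-1<\mu\le1$, let $\zeta_\mu$ be the polygonal arc in the $(u,y)$-plane with successive vertices
\[
(-2,0),\ (-1,-1),\ (\mu,-1),\ (\mu,0),\ (-1,0),\ (-1,1),\ (1,1),\ (2,0).
\]
Let $E_\mu\subset A'$ be the disk whose slice at each $v\in[-1,1]$ is $\zeta_\mu$, and whose slices straighten to $\{y=0\}$ as $|v|$ increases to $2$. Over the rectangle $-1<u<\mu$, $|v|<1$, it has three horizontal sheets, at heights $-1$, $0$, and $1$.

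Define a tuple $\Tcal^\mu$ with central sphere $(\Sigma\setminus E)\cup E_\mu$ as follows. This sphere cuts $(B_1\cup B_2,T_1\cup T_2)$ into the first two tangles. To get the other two, replace $A$ by $E_\mu\times[-1,1]$, and replace $\Lambda$ by its preimage under the map induced by the projection $E_\mu\to E$. Straightening $E_\mu$ identifies the four new balls with the old ones.

\begin{definition}
The tuple $\Tcal^1$ is the \emph{fold} of $\Tcal$ along $A$. The same term applies after permuting the indices.
\end{definition}

Thus a fold replaces $\Lambda$ by three copies, the middle one mirrored, and joins consecutive copies by parallel arcs in $B_1$ and $B_2$.

\begin{proposition}\label{prop:fold}
A fold of a quadrisection diagram $\Tcal$ is a quadrisection diagram, and it is obtained from $\Tcal$ by isotopies and dipole moves.
\end{proposition}

\begin{proof}
An isotopy of $A$ that preserves its two halves and is supported in the interior of $[-1,1]^2\times[-1,1]$ can be performed on all three sheets at once, and extended over $A'$. So it changes both $\Tcal$ and $\Tcal^1$ by isotopies. By Theorem~\ref{thm:otal}, we may therefore assume that the strands of $\Lambda$ lie directly over their shadows, and that these form simple closed curves in $E$ with disjoint $u$-ranges. We may also assume that $u$ takes distinct values at the bridge points, and that on each curve it has just one maximum and one minimum, both at bridge points.

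For $\mu$ near $-1$, the tuple $\Tcal^\mu$ is isotopic to $\Tcal$. As $\mu$ increases it changes by isotopy, except when $\mu$ passes the $u$-coordinate of a bridge point $b$. At that moment two bridge points $p=(b,0)$ and $q=(b,-1)$ appear, joined by a short arc $a\subset E_\mu$ around the turn at $u=\mu$. The change is an $I$-band surgery along $a$, where
\[
I=\{1\}\cup\{\ell\in\{3,4\}: u\text{ decreases along the strand of $T_\ell$ leaving $b$}\}.
\]
Let $\Tcal^-$ and $\Tcal^+=\Tcal^\mu$ be the tuples just before and just after. By induction and Lemma~\ref{lem:criterion}, it suffices to show that the surgery is separating and that $\Tcal^+_I$ is trivial.

Let $G_0$ be the component through $b$ of $\{b\}\cup\bigcup_{\ell\in I\setminus\{1\}}T_\ell$. It is a point, a strand, or a component of $\Lambda$, and it lies in $\{u<\mu\}$. Choose a disk $N$ in $\{-1\le u<\mu,\ |v|<1\}\subset E$ that contains the shadow of $G_0$ and meets the line $u=-1$ in an arc. We can choose $N$ to miss all other bridge points and all other shadows of the $T_\ell$ with $\ell\in I\setminus\{1\}$, and so that $a$ leaves $N\times\{0\}$ exactly once.

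The ball $N\times[0,1]\subset A'$ lies in the new $B_1$ and meets $E_\mu$ in a disk. Together with the collars of this disk in the other balls indexed by $I$, it splits off a distant summand: $\Tcal^+_I=\Gcal\sqcup\Hcal$. Here $\Gcal$ consists of two copies of $G_0$ joined by vertical arcs. Since $p\in\Gcal$ and $q\in\Hcal$, the surgery is separating.

The summand $\Gcal$ has shadows on the sphere $\partial(N\times[0,1])$ that form an arc, a simple closed curve, or the edges of a prism, according as $|I|$ is $1$, $2$, or $3$. In the last case the bicolored cycles bound the faces of the prism, so the surface of $\Gcal$ is isotopic to the central sphere. Thus $\Gcal$ is trivial in each case. The arc $a$ crosses the splitting circle once, so $\Tcal^-_I$ is a connected sum $\Gcal\#\Hcal$. As $\Gcal$ and $\Tcal_I^-$ are trivial, so is $\Hcal$, and hence so is $\Tcal^+_I$.
\end{proof}

\subsection{Colored subdivisions}
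Fix a tetrahedron $\Delta\subset\R^3$ with vertices colored $1,2,3,4$. Let $L_0$ be its double, a decomposition of $S^3$ into two tetrahedra. To \emph{triple} an edge with colors $i,j$ is to subdivide it stellarly at two interior points, colored so that the colors along the edge read $i,j,i,j$. Each tetrahedron then still has one vertex of each color. We call $L$ \emph{admissible} if it is obtained from $L_0$ by triplings.

A subdivision of a convex polytope is \emph{regular} if its top cells are the domains of linearity of a convex PL function. Stellar subdivisions preserve regularity, so every admissible $L$ restricts to a regular subdivision of $\Delta$.

\begin{lemma}\label{lem:cofinal}
Given an admissible $L$ and finitely many convex polytopes in $\Delta$, there is a sequence of triplings of $L$ after which each polytope is a subcomplex.
\end{lemma}

\begin{proof}
It suffices to arrange that no edge in $\Delta$ has its endpoints strictly on opposite sides of a given plane, since this property persists under subdivision. Call such an edge \emph{crossing}. Let $vw$ be a crossing edge, with $v$ on the positive side. Triple it, putting one new vertex on the plane and the other on the negative side. This creates no positive vertex and reduces the number of crossing edges at $v$. The positive endpoint of any new crossing edge was adjacent to $w$, and so already lay on a crossing edge. We can therefore remove the crossing edges at the positive vertices one vertex at a time.
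\end{proof}

Let $\Gamma_L$ be the dual graph of $L$, drawn in the barycentric subdivision. Give each edge the color missing from its dual triangle. For $1\le|I|\le3$, the components of the $I$-colored subgraph are the $1$-skeleta of the $|I|$-dimensional cells dual to the simplices whose set of missing colors is $I$.

If $L'$ is obtained by tripling an edge $e$ of $L$, define $\kappa\colon\Gamma_{L'}\to\Gamma_L$ by sending the barycenter of each tetrahedron or triangle of $L'$ to that of the smallest simplex of $L$ containing it, and extending linearly. Suppose that $e$ has colors $1,2$. Then $\Gamma_{L'}$ is obtained by replacing the $\{3,4\}$-colored cycle around $e$ by three copies. The old edges of color $1$ are attached to the first copy, new edges of color $2$ join the first copy to the second, new edges of color $1$ join the second to the third, and the old edges of color $2$ are attached to the third. The map $\kappa$ collapses the new edges and identifies the copies.

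\subsection{Satellites}
Fix a square $D\subset\R^2$ centered at the origin, and two points $w,w'\in\interior D$.

\begin{definition}\label{def:pattern}
An \emph{$L$-tangle} is a subset $\Pcal\subset\Gamma_L\times\interior D$ that meets $\sigma\times D$ in a properly embedded $1$-manifold for each edge $\sigma$ of $\Gamma_L$. It is an \emph{$L$-pattern} if the following hold, where empty tangles and links count as trivial.
\begin{enumerate}
\item For each edge $\sigma$, the tangle in the ball $\sigma\times D$ is trivial.
\item For each dual $2$-cell $\sigma$, the link over $\partial\sigma$ is an unlink in $\partial(\sigma\times D)$.
\item For each dual $3$-cell $\sigma$, the trivial disk systems bounded by these unlinks over the faces of $\sigma$ form an unlink of $2$-spheres in $\partial(\sigma\times D)$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{realization} of $L$ is an embedding $\iota\colon\Gamma_L\times D\to B_1\cup\dots\cup B_4$ with the following properties: $\iota^{-1}(\Sigma)$ is the union of the disks over the vertices, the tubes over the edges of color $\ell$ map to $B_\ell$, and $\iota(\Gamma_L\times\{w,w'\})$ is a quadrisection diagram.
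\end{definition}

The \emph{companion} $\iota(\Gamma_L\times\{w\})$ is then a quadrisection diagram too. The role of $w'$ is to ensure that its bicolored cycles are zero-framed. A neighborhood of the one-bridge diagram, with the same tube in all four balls, realizes $L_0$.

\begin{lemma}\label{lem:satellite}
If $\iota$ realizes $L$ and $\Pcal$ is an $L$-pattern, then $\iota(\Pcal)$ is a quadrisection diagram.
\end{lemma}

\begin{proof}
Let $D^+$ be a larger square. Since the tangles of the companion are trivial, $B_\ell$ together with its tubes is a boundary connected sum of pairs $(\sigma\times D^+,\sigma\times D)$. So the tangles of $\iota(\Pcal)$ are trivial by (1).

For each pair of colors, the solid tori $\iota(\partial\sigma\times D)$ form a zero-framed neighborhood of an unlink. So the corresponding link of $\iota(\Pcal)$ is a split union of links as in (2). Moreover, $\iota$ extends over these dual $2$-cells so that the relevant $4$-ball is again a boundary connected sum of pairs $(\sigma\times D^+,\sigma\times D)$. Trivial disk systems in the balls $\sigma\times D$ therefore combine to a trivial system in that $4$-ball.

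For three colors, it follows that the surface of $\iota(\Pcal)$ is the image of the surfaces in (3) under embeddings of the sets $\partial\sigma\times D$ onto regular neighborhoods of the components of an unlink. These neighborhoods lie in disjoint balls. Each embedding extends to a homeomorphism $\partial(\sigma\times D)\to S^4$, because every homeomorphism of $S^2\times S^1$ extends over $B^3\times S^1$ \cite{Glu62}. Hence the surface is a split union of unlinks.
\end{proof}

\begin{lemma}\label{lem:tripling}
Let $\iota$ realize $L$, and let $L'$ be a tripling of $L$. There is a realization $\iota'$ of $L'$ such that, whenever $\Pcal$ is an $L$-tangle and $\iota(\Pcal)$ is a quadrisection diagram,
\[
\iota'(\kappa^*\Pcal)\sim\iota(\Pcal),\qquad\text{where }\kappa^*\Pcal=(\kappa\times\mathrm{id})^{-1}(\Pcal).
\]
\end{lemma}

\begin{proof}
Say the tripled edge has colors $1,2$ and dual $2$-cell $\sigma$. Applying Theorem~\ref{thm:otal} to the companion, we find a bicollar $A\subset B_3\cup B_4$ of a disk in $\Sigma$ that contains $\iota(\partial\sigma\times D)$ in its interior and misses the other solid tori. Choose $A'$ so that the tubes of colors $1$ and $2$ are vertical in it. Now apply the folding construction to the whole image of $\iota$. By the description of $\Gamma_{L'}$ above, the result is an embedding $\iota'$ of $\Gamma_{L'}\times D$ for which $\iota'(\kappa^*\Pcal)$ is the fold of $\iota(\Pcal)$. Proposition~\ref{prop:fold} gives the equivalence. Taking $\Pcal=\Gamma_L\times\{w,w'\}$, it also shows that $\iota'$ is a realization.
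\end{proof}

\section{Pinched $3$-manifolds}\label{sec:pinched}

We now associate a singular $3$-manifold to each diagram, and connect the singular manifolds of isotopic embeddings by elementary moves.

The following notation is fixed from here on. Let $M=\Delta\times D$, with projection $\pi\colon M\to\Delta$. By Lemmas~\ref{lem:cofinal} and~\ref{lem:tripling}, there is an admissible $L_1$ with a realization $\iota_1$ and with a tetrahedron $\Delta_0\subset\interior\Delta$. Orient $D$ so that $\iota_1$ maps the disk over the barycenter of $\Delta_0$ into $\Sigma$ preserving orientation. Let $\Theta\subset M$ be the product of the $1$-skeleton of $\Delta_0$ with $\{0\}$.

\subsection{Ball moves}

\begin{definition}
We define \emph{pinched $k$-manifolds}, which are compact polyhedra in the interior of a $(k+2)$-manifold, for $k=1,2,3$. A pinched $1$-manifold is a closed $1$-manifold, and in $S^3$ it is \emph{trivial} if it is an unlink. For $k=2,3$, a polyhedron is a pinched $k$-manifold if the link of each of its points is a nonempty trivial pinched $(k-1)$-manifold. A pinched surface is \emph{resolved} by replacing the cone at each singular point by a trivial disk system. In $S^4$ it is \emph{trivial} if its resolution is an unlink of $2$-spheres. The empty set counts as trivial.
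\end{definition}

Let $P$ be a pinched $k$-manifold and $C$ a $(k+1)$-ball. Suppose that
\[
P\cap C=V\cup Z\subset\partial C,
\]
where $\dim Z\le k-2$ and $V$ is a $k$-ball, the empty set, or all of $\partial C$. The \emph{move across $C$} replaces $P$ by $P+\partial C$, the closure of the symmetric difference of $P$ and $\partial C$. We call it a \emph{ball move with face $V$} if $k=3$, both $P$ and $C$ lie in $\interior M$, $P$ is a locally flat manifold outside $\Theta$, $V$ is a $3$-ball, and $Z\subset\Theta$.

\begin{lemma}\label{lem:move}
The polyhedron $P+\partial C$ is a pinched $k$-manifold. For $k\le2$, it is trivial if $P$ is. After a ball move, $P+\partial C$ is a locally flat manifold outside $\Theta$, and the reverse move is also a ball move.
\end{lemma}

\begin{proof}
For $k=1$, the move is an isotopy, or it adds or deletes a split unknot. For $k>1$, the link of $P$ at a point of $\partial C$ changes by a move across the link of $C$, and the other links are unchanged. So the first claim in dimension $k$ follows from the first two in dimension $k-1$.

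We prove the second claim for $k=2$. Take small ball neighborhoods of the points of $Z$ and of the singular points of $P$ and $P+\partial C$. If such a point lies in $C$, the link of $P$ there is an unlink $\Lambda$, and the link of $C$ is a disk $\delta$ meeting $\Lambda$ in an arc, in the empty set, or in $\partial\delta$. Choose disjoint spanning disks for $\Lambda$ that meet $\delta$ only in $\delta\cap\Lambda$ in the first two cases, and that include $\delta$ in the third. This is possible because $\delta$ can be shrunk toward the arc or toward a point. Adding $\delta$ modulo two then gives disjoint spanning disks for $\Lambda+\partial\delta$. At points outside $C$, choose any spanning disks. Replacing the cones by these disks resolves both surfaces. The resolutions differ by a move with $Z=\emptyset$, across the $3$-ball obtained by deleting the small neighborhoods from $C$. This is an isotopy by a cellular move \cite[Chapter 4]{RS72}, or it adds or deletes a split unknotted sphere.

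Finally, consider a ball move and a point of $\partial C\setminus\Theta$. The link there changes by an isotopy if the point is in $\partial V$, becomes empty if it is in $\interior V$, and otherwise changes from empty to an unknotted sphere. This gives the last claim.
\end{proof}

Let $C$ be a convex $4$-polytope, and let $o\notin C$ be a generic point of its affine span. The union $V_o(C)$ of the facets visible from $o$ is a $3$-ball \cite{BM71}. If $C$ is a simplex, every proper nonempty union of facets has this form. The ordering in the next lemma is the usual visibility ordering of a regular subdivision; compare \cite{BM71,Ede90}.

\begin{lemma}\label{lem:shelling}
The top cells of a regular subdivision of $C$ can be ordered so that
\[
C_j\cap\bigl(V_o(C)\cup C_1\cup\dots\cup C_{j-1}\bigr)=V_o(C_j)\quad\text{for all }j.
\]
Consequently, a ball move across $C$ with face $V_o(C)$ is a composite of ball moves across the $C_j$ with faces $V_o(C_j)$.
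\end{lemma}

\begin{proof}
Let $\psi_j$ be the affine function that agrees on $C_j$ with the given convex function, and order the cells so that $\psi_j(o)$ is strictly decreasing. Let $x\in C_i\cap C_j$ with $i<j$. Then $\psi_i-\psi_j$ vanishes at $x$, is positive at $o$, and is nonpositive on $C_j$. So the segment from $x$ to $o$ leaves $C_j$ at once, and $x\in V_o(C_j)$. The same is clear for $x\in C_j\cap V_o(C)$.

Conversely, let $x$ be a generic point of a visible facet of $C_j$. Either $x\in V_o(C)$, or the segment from $x$ to $o$ enters a cell $C_i$. In the latter case $\psi_i-\psi_j$ is positive along the segment, so $i<j$. This proves the formula. It also shows that $x$ lies in exactly one of $V_o(C),\partial C_1,\dots,\partial C_{j-1}$, so that $V_o(C_j)$ is contained in the polyhedron produced by the first $j-1$ moves.
\end{proof}

The next lemma adapts a familiar argument from classical knot theory.

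\begin{lemma}\label{lem:isotopy}
Let $Y\subset\interior M$ be a closed locally flat $3$-manifold, and let $h$ be a PL homeomorphism of $M$ that is the identity near $\partial M$. Then $Y$ and $h(Y)$ are related by ball moves.
\end{lemma}

\begin{proof}
We use only ball moves between locally flat manifolds with $Z=\emptyset$. Homeomorphisms carry such moves to such moves, so the $h$ for which the conclusion holds form a group. Each point $x\in\interior M$ has a neighborhood $U_x$ disjoint from some manifold $Y_x$ related to $Y$. Indeed, take $Y_x=Y$ if $x\notin Y$, and otherwise make one small move whose face has $x$ in its interior. If $g$ is supported in $U_x$, then $Y$ is related to $Y_x=g(Y_x)$, which is related to $g(Y)$. So the group contains $g$. By the Alexander trick and the factorization of isotopies into small moves \cite{HZ64}, $h$ is a product of homeomorphisms each supported in some $U_x$.
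\end{proof}

\subsection{The cone on a diagram}
Let $\Tcal$ be a quadrisection diagram. Identify $D$ with a disk in $\Sigma$ containing the bridge points, preserving orientation, and put each tangle in plat position over it. Then $T_\ell$ is described by PL paths $\gamma^\ell_p\colon[0,1]\to\interior D$, one for each bridge point $p$, with $\gamma_p^\ell(1)=p$. These paths take distinct values at each positive time, and they meet in pairs at time $0$.

Let $x_1,\dots,x_4$ be the barycentric coordinates of $\Delta_0$, indexed by color. For $x\in\Delta_0$, let $m_1\le m_2$ be the two smallest coordinates, and set
\[
g_p(x)=m_2\,\gamma_p^\ell(m_1/m_2)\quad\text{where }x_\ell=m_1,
\]
with $g_p(x)=0$ if $m_2=0$. When $m_1=m_2$ the value is $m_2p$ for any choice of $\ell$, so $g_p$ is well defined and continuous. It is PL because it is piecewise linear in $(m_1,m_2)$.

\begin{definition}
The \emph{cone} on $\Tcal$ is the union $P_\Tcal\subset M$ of the graphs of the $g_p$.
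\end{definition}

These graphs are disjoint over the interior of $\Delta_0$, meet in pairs over its open triangles, and all contain $\Theta$. The $L_1$-tangle $P_\Tcal\cap(\Gamma_{L_1}\times D)$ consists of a copy of $T_\ell$ over the half-edge of color $\ell$ in $\Delta_0$, for each $\ell$. Its image under $\iota_1$ is therefore isotopic to $\Tcal$.

Extend the $x_i$ affinely over $\Delta$. The convex sets $\{x\in\Delta: x_i=\max_jx_j\}\times D$ decompose $M$, and coning off $\partial M$ gives the genus-zero quadrisection of $S^5$. In the next proof, $W_i$, $X_{ij}$, and $B_\ell$ denote the convex pieces in $M$.

\begin{lemma}\label{lem:cone}
Let $\Tcal$ be the spine of a bridge quadrisection of $Y$. After an orientation-preserving PL homeomorphism of $S^5$, the manifold $Y$ lies in $\interior M$ and is related to $P_\Tcal$ by ball moves.
\end{lemma}

\begin{proof}
Identify a small ball around a point of $\Sigma\setminus Y$ with the complement of $\interior M$. Extend this, one dimension at a time, to an identification of the quadrisections in which $T_\ell=P_\Tcal\cap B_\ell$. Let $c_i\in\Theta$ be the vertex of color $i$, and let $c_{ij}$ be the midpoint of $c_ic_j$. These points are interior to $W_i$ and $X_{ij}$, respectively. Since $g_p$ is homogeneous in $(m_1,m_2)$, we have
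\[
P_\Tcal\cap X_{ij}=c_{ij}*(T_k\cup T_\ell),\qquad P_\Tcal\cap W_i=c_i*(P_\Tcal\cap\partial W_i),
\]
where $\{i,j,k,\ell\}=\{1,2,3,4\}$ and $*$ denotes the linear cone.

The disks $Y\cap X_{ij}$ are boundary parallel. After an isotopy preserving the quadrisection and the spine, they consist of the outer half of the cone $c_{ij}*(T_k\cup T_\ell)$, capped by disjoint disks $Q$ in the half-size copy of $\partial X_{ij}$ about $c_{ij}$. Similarly, we may then assume that $Y\cap W_i$ is the outer half of $c_i*(Y\cap\partial W_i)$, capped by disjoint $3$-balls $Q'$ in the half-size copy of $\partial W_i$.

Moving across the balls $c_i*Q'$ one at a time turns $Y$ into $\bigcup_ic_i*(Y\cap\partial W_i)$. Moving next across the suspensions $\{c_i,c_j\}*(c_{ij}*Q)$ turns this into $P_\Tcal$. Each ball meets the current polyhedron in the $3$-ball $Q'$ or $\{c_i,c_j\}*Q$, together with a subset of $\Theta$. So, by induction and Lemma~\ref{lem:move}, all of these are ball moves.
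\end{proof}

\begin{proposition}\label{prop:simplices}
If $\Tcal$ and $\Tcal'$ are spines of isotopic $3$-manifolds, then there is a sequence of ball moves
\[
P_\Tcal=P_0,\ P_1,\ \dots,\ P_n=P_{\Tcal'}
\]
across linear $4$-simplices $Q_1,\dots,Q_n$ such that $\pi$ has finite fibers on each $P_j$, and each $\pi(Q_j)$ is $3$-dimensional.
\end{proposition}

\begin{proof}
Place the two manifolds in $\interior M$ as in Lemma~\ref{lem:cone}. An orientation-preserving PL homeomorphism of $S^5$ takes one to the other. Their complements are connected, so by the disk theorem we may assume that it is the identity near $S^5\setminus\interior M$. Lemmas~\ref{lem:isotopy} and~\ref{lem:cone} now relate $P_\Tcal$ to $P_{\Tcal'}$ by ball moves.

The ball and face of each move are the image of a $4$-simplex and one of its facets under a PL homeomorphism. This map is linear on the simplices of some regular triangulation, obtained by cutting along hyperplanes and subdividing barycentrically. By Lemma~\ref{lem:shelling}, we may thus assume that every move is across a linear simplex, with face a union of facets. In the same way, choose a regular triangulation $\Kcal$ of $M$ in which all these simplices are subcomplexes and $P_\Tcal\cup P_{\Tcal'}$ is a full subcomplex. By Lemma~\ref{lem:shelling} again, we may assume that all the moves are across $4$-simplices of $\Kcal$.

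Finally, move the interior vertices of $\Kcal$ outside $P_\Tcal\cup P_{\Tcal'}$ slightly into general position. This defines a homeomorphism of $M$ fixing $P_\Tcal\cup P_{\Tcal'}$, and in particular $\Theta$. In any $3$-simplex of $\Kcal$ contained in $\interior M$, the unmoved vertices span a simplex of $P_\Tcal\cup P_{\Tcal'}$, on which $\pi$ is injective. So $\pi$ becomes injective on all these $3$-simplices, which gives both conclusions.
\end{proof}

\section{Uniqueness of bridge quadrisections}\label{sec:uniqueness}

The proof of the main theorem has three steps. We first show that suitable pinched manifolds give patterns. We then determine how the pattern changes under a move lying over a single tetrahedron. Last, we compare the satellite given by $P_\Tcal$ with $\Tcal$ itself.

\subsection{From pinched manifolds to patterns}
Throughout this section, $L$ is obtained from $L_1$ by triplings. In particular, $\pi(\Theta)$ lies in the $1$-skeleton of $L$. For $P\subset M$, write $P|L=P\cap(\Gamma_L\times D)$.

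\begin{definition}\label{def:adapted}
A pinched $3$-manifold $P\subset\interior M$, locally flat outside $\Theta$, is \emph{adapted} to $L$ if
\begin{enumerate}
\item $P$ is a subcomplex of a decomposition $\Kcal$ of $M$ into convex cells, each of which projects onto a simplex of $L$, and
\item every component of every fiber of $\pi|_P$ is a point or a line segment.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:pattern}
If $P$ is adapted to $L$, then $P|L$ is an $L$-pattern. Moreover, let $\tau$ be a simplex of $L$ of dimension at most two, with barycenter $\hat\tau$ and dual cell $\sigma$. Then distinct components of the fiber of $P$ over $\hat\tau$ lie in distinct components of $P\cap(\sigma\times D)$.
\end{lemma}

\begin{proof}
Let $k=\dim\sigma$, and call the pair $(\sigma\times D,P\cap(\sigma\times D))$ the \emph{slice}. If the fiber over $\hat\tau$ is empty, then $P$ misses $\sigma\times D$. So assume that it is not, in which case $\tau\subset\interior\Delta$.

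The cells of $\Kcal$ and the barycentric subdivision of $L$ cut the slice into convex cells. The combinatorial type of this complex does not depend on which interior points of the simplices are used as barycenters. Moving these points toward $\hat\tau$, we may replace $\sigma$ by a small homothetic copy $\eps\sigma$ without changing the PL type of the slice. For each component $F$ of the fiber, let $E_F\subset D$ be a small regular neighborhood of $F$. These are disjoint disks. For small $\eps$, the part of $P$ over $\eps\sigma$ lies in the sets $\eps\sigma\times\interior E_F$. So the slice is a boundary connected sum, away from $P$, of the pairs $(\eps\sigma\times E_F,P\cap(\eps\sigma\times E_F))$. Each of these is a regular neighborhood of $F$ in the slice. This proves the second claim.

A point $z\in F$ is interior to a cell of $\Kcal$ projecting onto $\tau$. Near $z$, the pair $(M,P)$ is therefore the product of the slice with $\R^{3-k}$, and the link of $z$ in the slice is an iterated link of $P$. It is thus an unknotted $(k-1)$-sphere if $z\notin\Theta$, and a trivial pinched $(k-1)$-manifold if $z\in\Theta$. The fiber contains at most one point of $\Theta$, and none if $k=1$. Let $z_F$ be this point if it lies in $F$, and any point of $F$ otherwise. Then $F$ collapses to $z_F$ through points at which the slice is a locally flat manifold pair. So the regular neighborhood of $F$ is homeomorphic, as a pair, to the cone on the link of $z_F$.

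Thus the slice is a boundary connected sum of such cones. For $k=1$ it is a trivial tangle. For $k=2$ its boundary is an unlink, and resolving the cone points gives a trivial disk system. For $k=3$ its boundary is a trivial pinched surface. By the case $k=2$, the resolution of this surface is the one in Definition~\ref{def:pattern}(3).
\end{proof}

\subsection{From ball moves to dipole moves}

\begin{lemma}\label{lem:prism}
Let $\iota$ realize $L$. Let $C$ be a convex $4$-polytope that projects onto a tetrahedron $t$ of $L$, with vertices going to vertices. Suppose that $P$ and $P'$ are adapted to $L$ and differ by a ball move across $C$ with face $V_o(C)$. Then $\iota(P|L)\sim\iota(P'|L)$.
\end{lemma}

\begin{proof}
Both tuples are quadrisection diagrams, by Lemmas~\ref{lem:pattern} and~\ref{lem:satellite}. Let $y_1,\dots,y_4$ be the barycentric coordinates of $t$, indexed by color. The polytope $C$ is the convex hull of four parallel segments, some possibly degenerate, over the vertices of $t$. So there is a further affine coordinate $\lambda$ on the span of $C$ for which
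\[
C=\{y_1,\dots,y_4\ge0,\ \ 0\le\lambda\le h\},\qquad h=\sum_\ell h_\ell y_\ell,\quad h_\ell\ge0.
\]
Call the facets $\lambda=0$ and $\lambda=h$ the \emph{lids}, and put $C_\ell=C\cap\{y_\ell=0\}$. The part of $C$ over the barycenter of $t$ is a segment $a$ with endpoints $p$ and $q$ on the lids. The part over the half-edge of $\Gamma_L$ of color $\ell$ is a disk $R_\ell$. Its boundary consists of $a$, a segment in each lid, and a segment or point in $C_\ell$. These disks miss $\Theta$.

Suppose that exactly one lid is visible from $o$, say the one containing $p$. Then $P$ meets each $R_\ell$ in an arc of $\partial R_\ell\setminus\interior a$ starting at $p$, and the move replaces this arc by the complementary one ending at $q$. This is an isotopy that slides $p$ along $a$.

Suppose next that neither lid is visible, so that $0<\lambda(o)<h(o)$. Let $I$ be the set of $\ell$ for which $C_\ell$ is a visible facet. It is nonempty, and $y_\ell(o)<0$ for $\ell\in I$. Since $h(o)>0$, there is some $j\notin I$ with $h_j>0$. In particular $|I|\le3$, and the move is an $I$-band surgery along the disks $\iota(R_\ell)$.

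We claim that this surgery is separating. Let $\tau$ be the face of $t$ spanned by the colors outside $I$, and let $\sigma$ be its dual cell. Since $h_j>0$, the fiber of $C$ over $\hat\tau$ is a nondegenerate segment. Its interior lies in the interior of $V_o(C)$, and so meets $P'$ in at most one point, a point of $\Theta$. By Definition~\ref{def:adapted}(2), its endpoints lie in different components of the fiber of $P'$. The lids join these endpoints to $p$ and $q$ over $\sigma$. By Lemma~\ref{lem:pattern}, $p$ and $q$ lie in different components of $P'\cap(\sigma\times D)$. Every $I$-colored path in $P'|L$ starting at $p$ stays over $\sigma$, so the claim follows. The surgery is therefore a dipole move.

Finally, suppose that both lids are visible, so that $h(o)<\lambda(o)<0$. Let $I$ be the nonempty set of $\ell$ for which $C_\ell$ is an invisible facet. Then $y_\ell(o)>0$ for $\ell\in I$, so again $h_j>0$ for some $j\notin I$. The same argument shows that the reverse move is a dipole move.
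\end{proof}

\subsection{Proof of the main theorem}

\begin{lemma}\label{lem:ends}
Let $L_1,L_2,\dots,L_s$ be a sequence of triplings, and let $\iota_2,\dots,\iota_s$ be obtained from $\iota_1$ by Lemma~\ref{lem:tripling}. Then $\iota_s(P_\Tcal|L_s)\sim\Tcal$ for every quadrisection diagram $\Tcal$.
\end{lemma}

\begin{proof}
We saw the case $s=1$ when we defined $P_\Tcal$. For the inductive step, consider $\kappa\colon\Gamma_{L_s}\to\Gamma_{L_{s-1}}$. The points $x$ and $\kappa(x)$ always lie in the same open simplex of $L_{s-1}$. So the straight-line homotopy from the inclusion of $\Gamma_{L_s}$ to $\kappa$ keeps each point in the interior of $\Delta_0$, in one open triangle of $\Delta_0$, or outside $\Delta_0$. Pull $P_\Tcal$ back along this homotopy. Over each edge we obtain the empty set, a family of braids, or a family of braids capped off in a fixed pattern over $\partial\Delta_0$. This is an isotopy from $P_\Tcal|L_s$ to $\kappa^*(P_\Tcal|L_{s-1})$. Now apply Lemma~\ref{lem:tripling}.
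\end{proof}

\begin{theorem}\label{thm:main}
Let $\Tcal$ and $\Tcal'$ be spines of bridge quadrisections of isotopic closed $3$-manifolds in $S^5$. Then $\Tcal$ can be turned into $\Tcal'$ by finitely many interior Reidemeister moves, mutual braid moves, $3$-manifold perturbations, and inverses of these. Every intermediate tuple is again the spine of a bridge quadrisection.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sphere}, it suffices to show that $\Tcal\sim\Tcal'$. Take the $P_j$ and $Q_j$ of Proposition~\ref{prop:simplices}, and triangulate $M$ so that they are all subcomplexes. By Lemma~\ref{lem:cofinal}, there is a sequence of triplings from $L_1$ to some $L$ in which the projection of every simplex of $M$ is a subcomplex. Let $\iota$ be the resulting realization of $L$. The intersections of the simplices of $M$ with the sets $\pi^{-1}(\tau)$, for $\tau$ a simplex of $L$, form a cell decomposition $\Kcal$ as in Definition~\ref{def:adapted}(1).

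Since $L$ is regular on $\Delta$, the $4$-dimensional polytopes $Q_j\cap\pi^{-1}(t)$, for $t$ a tetrahedron of $L$, form a regular subdivision of $Q_j$. Each of them projects onto its tetrahedron, with vertices going to vertices. By Lemma~\ref{lem:shelling}, the move across $Q_j$ is a composite of ball moves across these polytopes, with visible faces. Every intermediate polyhedron is a subcomplex of $\Kcal$. It also lies in $P_{j-1}\cup Q_j$, so each of its fibers is contained in the union of a finite set and one segment. By Lemma~\ref{lem:move}, it is therefore adapted to $L$. Lemmas~\ref{lem:prism} and~\ref{lem:ends} now give
\[
\Tcal\sim\iota(P_\Tcal|L)\sim\iota(P_{\Tcal'}|L)\sim\Tcal'.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:bijection}
Isotopy classes of closed $3$-manifolds in $S^5$ correspond bijectively to quadrisection diagrams modulo interior Reidemeister moves, mutual braid moves, and $3$-manifold perturbations between quadrisection diagrams.
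\end{corollary}

\begin{proof}
The map from classes of diagrams to isotopy classes is well defined by \cite[Lemmas 2.6 and 7.9]{ABKNP}. It is surjective by the existence theorems \cite[Theorem 4.17]{ABKNP} and \cite[Theorem 1.2]{CMRZ26}, and injective by Theorem~\ref{thm:main}.
\end{proof}

\section{Future directions}\label{sec:future}

In our proof, each of $\Tcal$ and $\Tcal'$ is turned into a satellite using isotopies and perturbations alone. Inverse perturbations occur in passing from one satellite to the other.

\begin{question}
Do any two bridge quadrisections of isotopic $3$-manifolds have a common iterated perturbation?
\end{question}

It is also natural to seek uniqueness in the generality of \cite{CMRZ26}. Our satellites use the fact that the central surface is a sphere. Proposition~\ref{prop:fold} uses Otal's theorem, and the same proof in $S^6$ would need a standard form for bridge trisections of unlinks of $2$-spheres.

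\begin{question}
Is bridge position unique up to perturbation in every quadrisected $5$-manifold? Is it unique up to perturbation in $S^n$ for $n\ge6$?
\end{question}

\begin{thebibliography}{ABKNP26}

\bibitem[ABKNP26]{ABKNP}
R.~Aranda, S.~Blackwell, G.~Kim, P.~Naylor, and P.~Pongtanapaisan, \emph{Bridge position of $3$-manifolds embedded in the $5$-sphere}, arXiv:2604.12182.

\bibitem[AE24]{AE24}
R.~Aranda and C.~Engelhardt, \emph{Bridge multisections of knotted surfaces in $S^4$}, arXiv:2410.01921.

\bibitem[BCGM23]{BCGM23}
F.~Ben Aribi, S.~Courte, M.~Golla, and D.~Moussard, \emph{Multisections of higher-dimensional manifolds}, arXiv:2303.08779.

\bibitem[BM71]{BM71}
H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. 29 (1971), 197--205.

\bibitem[CMRZ26]{CMRZ26}
S.~Courte, D.~Moussard, Q.~Ren, and X.~Zhou, \emph{Multisections and bridge positions in arbitrary dimensions}, arXiv:2608.00460.

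\bibitem[Ede90]{Ede90}
H.~Edelsbrunner, \emph{An acyclicity theorem for cell complexes in $d$ dimensions}, Combinatorica 10 (1990), 251--260.

\bibitem[FG82]{FG82}
M.~Ferri and C.~Gagliardi, \emph{Crystallisation moves}, Pacific J. Math. 100 (1982), 85--103.

\bibitem[Glu62]{Glu62}
H.~Gluck, \emph{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. 104 (1962), 308--333.

\bibitem[HS00]{HS00}
M.~Hirasawa and K.~Shimokawa, \emph{Dehn surgeries on strongly invertible knots which yield lens spaces}, Proc. Amer. Math. Soc. 128 (2000), 3445--3451.

\bibitem[HZ64]{HZ64}
J.~F.~P. Hudson and E.~C. Zeeman, \emph{On combinatorial isotopy}, Publ. Math. Inst. Hautes \'Etudes Sci. 19 (1964), 69--94.

\bibitem[HKM20]{HKM20}
M.~Hughes, S.~Kim, and M.~Miller, \emph{Isotopies of surfaces in $4$-manifolds via banded unlink diagrams}, Geom. Topol. 24 (2020), 1519--1569.

\bibitem[IKN17]{IKN17}
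I.~Izmestiev, S.~Klee, and I.~Novik, \emph{Simplicial moves on balanced complexes}, Adv. Math. 320 (2017), 82--114.

\bibitem[Liv82]{Liv82}
C.~Livingston, \emph{Surfaces bounding the unlink}, Michigan Math. J. 29 (1982), 289--298.

\bibitem[MZ17]{MZ17}
J.~Meier and A.~Zupan, \emph{Bridge trisections of knotted surfaces in $S^4$}, Trans. Amer. Math. Soc. 369 (2017), 7343--7386.

\bibitem[MZ18]{MZ18}
J.~Meier and A.~Zupan, \emph{Bridge trisections of knotted surfaces in $4$-manifolds}, Proc. Natl. Acad. Sci. USA 115 (2018), 10880--10886.

\bibitem[Ota82]{Ota82}
J.-P. Otal, \emph{Pr\'esentations en ponts du n\oe ud trivial}, C. R. Acad. Sci. Paris S\'er. I Math. 294 (1982), 553--556.

\bibitem[Oza12]{Oza12}
M.~Ozawa, \emph{Bridge position and the representativity of spatial graphs}, Topology Appl. 159 (2012), 936--947.

\bibitem[RS72]{RS72}
C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

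\bibitem[ST91]{ST91}
M.~Scharlemann and A.~Thompson, \emph{Detecting unknotted graphs in $3$-space}, J. Differential Geom. 34 (1991), 539--560.

\end{thebibliography}
\end{document}
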